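\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\nb}{|\nabla|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Global regularity above order two]{On global regularity for a Burgers and Kuramoto--Sivashinsky model with dissipation of order greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $\partial_t\theta+\frac12|\nabla\theta|^2+\cL\theta=0$ on $\R^d$, where $\cL$ is a dissipation of order $\gamma>2$. The main examples are $\cL=\nb^\gamma$, which gives the curl-free hyperviscous Burgers equation, the Kuramoto--Sivashinsky type operator $\nb^\gamma+\nu\Delta$, and log-modulated versions of both. The classical maximum principle fails for these operators, and for $d\ge2$ the energy identity does not close. We prove that in every dimension there is $\gamma_d>2$ such that, for $2<\gamma<\gamma_d$, all bounded Lipschitz data produce global smooth solutions. The range of $\gamma$ does not depend on the data. For $\cL=\nb^\gamma$ we obtain $\|\theta(t)\|_\infty\le C\|\theta_0\|_\infty$, and on the torus we obtain an absorbing ball. The log-modulated case builds on the decomposition of Dong and Li into a weighted integral of fractional powers and an integrable kernel.
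\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{e1}
\begin{cases}
\partial_t\theta+\frac12|\nabla\theta|^2+\cL\theta=0,\quad (t,x)\in(0,\infty)\times\R^d,\\
\theta(0,x)=\theta_0(x),
\end{cases}
\end{equation}
where $\theta$ is real valued and $\cL$ is a Fourier multiplier of order $\gamma$. The field $u=\nabla\theta$ is a curl-free solution of the Burgers system
\begin{equation}\label{burg}
\partial_tu+u\cdot\nabla u+\cL u=0 .
\end{equation}
We have in mind the operators $\nb^\gamma$ and $\nb^\gamma+\nu\Delta$, the second of which gives the Kuramoto--Sivashinsky equation when $\gamma=4$ and $\nu>0$. We also consider
\[
\A_p=\frac{\nb^\gamma}{\log^\beta(\lambda+\nb^p)},\qquad \beta\ge0,\quad\lambda>1,\quad p\in\{1,2\}.
\]
Our aim is a large data theory in dimensions $d\ge2$ for orders $\gamma>2$.

For $1<\gamma\le2$, regularity for \eqref{burg} comes from a maximum principle for the components of $u$. Dong and Li proved the following form of it.

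\begin{thm}[Dong--Li \cite{DL}]
Let $0\le\gamma\le2$ and let $b$ be a vector field. Every smooth solution of $\partial_tf+b\cdot\nabla f+\A_pf=0$ that decays at infinity satisfies $\|f(t)\|_\infty\le e^{Ct}\|f(0)\|_\infty$, with $C$ independent of $b$.
\end{thm}

Their idea is to write $\A_p$ as a weighted integral of the powers $\nb^s$ plus an integrable kernel. The highest orders then absorb the terms of the wrong sign. At order two, Ibdah \cite{I1,I2} obtained global regularity with certain nonlocal lower order terms by propagating moduli of continuity.

For $\gamma>2$ the kernel of $e^{-t\nb^\gamma}$ changes sign, and the estimate above is false for $\nb^\gamma$ even when $b=0$. In one dimension energy estimates take its place, and much is known \cite{NST,GH,IKX}. For $d\ge2$ the nonlinearity contributes $\frac12\int|u|^2\operatorname{div}u$ to the energy balance, and this term has no sign. Larios and Titi \cite[Section 5]{LT} pointed out that large data regularity for the hyperviscous Burgers equation is unknown even in two dimensions. Larios and Martinez \cite{LM} returned to the question for general orders above two and for curl-free solutions. The global results we have found in the literature need an extra assumption, such as a thin domain \cite{ST}, small data \cite{AM}, a modified linear part \cite{LY}, or an added mixing or shear flow \cite{FM,KW}.

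We answer the curl-free question for an interval of orders above two, in every dimension. Call $\cL$ \emph{admissible of order} $\gamma\in(2,3)$ if
\begin{equation}\label{adm}
\cL=\int_{(0,\gamma]}\nb^s\,d\mu(s)+P,
\end{equation}
where
\begin{itemize}
\item $\mu$ is a finite signed measure which is nonnegative near $\gamma$ and has $\gamma$ in its support;
\item $P$ is convolution with a finite signed measure of total mass zero, and its symbol satisfies $|\partial^\alpha\widehat P(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for large $|\xi|$.
\end{itemize}
The operators $\nb^\gamma$ and $\A_p$ are admissible (Lemma \ref{lemlog}). Admissibility is preserved when one adds $\nu\nb^s$ with $0<s<\gamma$ and any $\nu\in\R$.

\begin{thm}[Global regularity and generalized maximum principle]\label{thm1}
For every $d\ge1$ there is $\gamma_d>2$ with the following property. Let $\cL$ be admissible of order $\gamma\in(2,\gamma_d)$ and let $\theta_0\in W^{1,\infty}(\R^d)$. Then \eqref{e1} has a unique solution in $L^\infty_{\rm loc}([0,\infty);W^{1,\infty})$. It is smooth for $t>0$, and
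\begin{equation}\label{max1}
\|\theta(t)\|_\infty\le Ce^{Ct}(1+\|\theta_0\|_\infty),\qquad t\ge0,
\end{equation}
where $C=C(d,\cL)$. If $\cL=\nb^\gamma$, then
\begin{equation}\label{max2}
\|\theta(t)\|_\infty\le C(d,\gamma)\|\theta_0\|_\infty,\qquad t\ge0.
\end{equation}
\end{thm}

In the periodic case the bounds forget the initial data, however many unstable modes $\cL$ has.

\begin{thm}[Absorbing ball, periodic case]\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $\theta_0$ has period $L$ in each variable. Then for all $j\ge1$ and $t\ge1$,
\[
\osc\theta(t)+\|\nabla^j\theta(t)\|_\infty\le C(d,\cL,L,j).
\]
\end{thm}

\begin{rem}
A bounded, periodic, curl-free field has the form $u_0=\bar u+\nabla\theta_0$ with $\bar u$ constant and $\theta_0$ periodic. Then $u=\bar u+\nabla\theta(t,x-\bar ut)$ solves \eqref{burg}. Hence \eqref{burg} has a global smooth solution for all such data when $2<\gamma<\gamma_d$.
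\end{rem}

\begin{rem}
The number $\gamma_d$ comes from a compactness argument and is not explicit. We do not reach $\gamma=4$, and we do not treat rotational solutions of \eqref{burg}. Compactness near an endpoint exponent has been used before, for instance for the hyperdissipative Navier--Stokes equations in \cite{CH}. There the range of exponents depends on the size of the data, whereas $\gamma_d$ depends only on $d$.
\end{rem}

The form \eqref{adm} comes from the Dong--Li decomposition, which we carry past order two to cover $\A_p$. The proof starts by splitting $\cL$ at a length scale $r$. At that scale $\cL$ acts as $-a(r)\Delta$, where the effective viscosity $a(r)$ is a weighted integral of powers of $r$. What remains is an integrable kernel and a weighted integral that carries the small factor $\eps=\gamma-2$.

To each point we attach the length $R(t,x)$ at which the local variation of $\theta$ reaches $a(R)$. We then prove two inequalities, which roughly read
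\[
-C_0+K\,\frac{a(R)}\eps\ \le\ \theta\ \le\ C_0+C\,\sup\frac{a(R)}\eps .
\]
Here $C_0$ comes from the data. The lower bound is a minimum principle, and $K$ can be as large as we wish if $\eps$ is small. The upper bound comes from the coercivity of $|\nabla\theta|^2$, and $C$ does not depend on $\eps$. Taking $K>C$ bounds $a(R)$.

Several classical ideas enter. The lower bound is modelled on Hamilton's gradient estimate for the heat equation \cite{Ham}, and we prove it by rescaling and a Liouville theorem, in the manner of \cite{PQS}. The upper bound combines the test function method \cite{MP} with integration along space-time paths, as in Li and Yau \cite{LiY}.

Section \ref{sec2} contains the decomposition and the local theory. Section \ref{sec3} treats the rescaled equation near a minimum point. The main theorems are proved in Section \ref{sec4}.

\subsubsection*{Notations}
\begin{itemize}
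\item The letters $C$, $C_1,C_2,\dots$ denote constants that depend only on $d$, unless other dependence is indicated. We write $\osc f=\sup f-\inf f$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The ball $B_r(x)$ is written $B_r$ when $x=0$.
\item The kernel of $e^{\tau\Delta}$ is $g_\tau$. Operator norms are taken on $L^\infty$.
\item Fix a smooth radial function $\varphi$ equal to $1$ on $B_1$ and supported in $B_2$. For dyadic $N$, the operator $\Pi_{\le N}$ has symbol $\varphi(\xi/N)$, and $\Pi_N=\Pi_{\le N}-\Pi_{\le N/2}$.
\end{itemize}

\section{The nonlocal decomposition}\label{sec2}

For $0<s<3$ and $r>0$ we have
\begin{equation}\label{pure}
\nb^s=-\frac{r^{2-s}}{\Gamma(2-\frac s2)}\Delta-\frac1{\Gamma(1-\frac s2)}\int_0^\infty\big(e^{\tau\Delta}-1_{\tau<r^2}\big)\Delta\,\tau^{-s/2}\,d\tau .
\end{equation}
For $s<2$ this is the Gamma integral for $|\xi|^{s-2}$. The remaining cases follow because both symbols are analytic in $s$. Integrating by parts,
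\begin{equation}\label{far}
-\int_{r^2}^\infty\Delta e^{\tau\Delta}\tau^{-s/2}d\tau=r^{-s}e^{r^2\Delta}-\frac s2\int_{r^2}^\infty e^{\tau\Delta}\tau^{-1-s/2}d\tau .
\end{equation}
This operator has a kernel of mass zero and $L^1$ norm at most $2r^{-s}$. With $r=1/N$, the two formulas give
\begin{equation}\label{low}
\big\|\mathcal F^{-1}\big(|\xi|^s\varphi(\xi/N)\big)\big\|_{L^1}\le CN^s,\qquad 0<s<3 .
\end{equation}

We first extend the decomposition in \cite[Section 2]{DL} beyond order two, using the same method.

\begin{lem}[Decomposition of $\A_p$]\label{lemlog}
For $2<\gamma<3$ the operator $\A_p$ is admissible of order $\gamma$.
\end{lem}

\begin{proof}
We may assume $\beta>0$. Fix a dyadic $N$ with $(N/2)^p>\lambda+1$. For $z>1$ we have $\log^{-\beta}z=\Gamma(\beta)^{-1}\int_0^\infty\sigma^{\beta-1}z^{-\sigma}d\sigma$. By the binomial series, the symbol of $\A_p$ on $|\xi|\ge N$ is
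\[
\frac1{\Gamma(\beta)}\sum_{n\ge0}\int_0^\infty\sigma^{\beta-1}\binom{-\sigma}{n}\lambda^n|\xi|^{\gamma-p(\sigma+n)}d\sigma=:\int_{(-\infty,\gamma)}|\xi|^s\,d\tilde\mu(s),
\]
and
\begin{equation}\label{mutilde}
\int (N/2)^s\,d|\tilde\mu|(s)\le\frac{(N/2)^\gamma}{\Gamma(\beta)}\int_0^\infty\sigma^{\beta-1}\big((N/2)^p-\lambda\big)^{-\sigma}d\sigma<\infty .
\end{equation}
Let $\mu$ be the restriction of $\tilde\mu$ to $(0,\gamma)$, and define $P$ by \eqref{adm}. On $(\gamma-1,\gamma)$ only the term $n=0$ contributes, so $\mu$ has a positive density there.

On $|\xi|\ge N$ we have $\widehat P=\int_{s\le0}|\xi|^sd\tilde\mu$, so \eqref{mutilde} gives the derivative bounds. For $s\le0$, the function $|\xi|^s(1-\varphi(\xi/N))$ is the Fourier transform of a measure of norm at most $C(1+|s|)^{d+1}N^s$. This estimate is in \cite{DL}. For $s\le-1$ it follows by summing dyadic pieces, and for $-1<s<0$ by splitting $\Gamma(|s|/2)^{-1}\int_0^\infty e^{-\tau|\xi|^2}\tau^{|s|/2-1}d\tau$ at $\tau=N^{-2}$. Together with \eqref{mutilde}, it shows that $P(1-\Pi_{\le N})$ is convolution with a finite measure.

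The same holds for $P\Pi_{\le N}$ by \eqref{low}. Indeed, $\log^{-\beta}(\lambda+|\xi|^p)$ is a superposition of the symbols $e^{-\tau|\xi|^p}$ with finite total weight. Finally, $\widehat P(0)=0$.
\end{proof}

From now on $\cL$ is admissible of order $\gamma=2+\eps$, where $0<\eps\le\frac12$, and $m$ is its symbol. Choose $\gamma'\in[2+\eps/2,\gamma)$ such that $\mu\ge0$ on $[\gamma',\gamma]$. Define the effective viscosity and the time scale at length $r$ by
\[
a(r)=\int_{[\gamma',\gamma]}r^{2-s}d\mu(s),\qquad T_r=\frac{r^2}{a(r)} .
\]
The function $a$ decreases strictly from $\infty$ to $0$. The ratio $a_r(\rho)=a(r\rho)/a(r)$ is an average of the powers $\rho^{2-s}$, so for all $r,\rho>0$,
\begin{equation}\label{ratio}
a_r(\rho)\ \text{ lies between }\ \rho^{-\eps/2}\ \text{ and }\ \rho^{-\eps}.
\end{equation}

\begin{lem}[Decomposition at scale $r$]\label{lemdec}
There are $r_0\in(0,1]$, $C_{\cL}\ge64$, functions $c$ and $k$, and a convolution operator $Q$ such that for $0<r\le r_0$,
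\begin{equation}\label{dec}
\cL=-c(r)\Delta-\int_0^\infty\big(e^{\tau\Delta}-1_{\tau<r^2}\big)\Delta\,k(\tau)\,d\tau+Q,
\end{equation}
where
\begin{equation}\label{decb}
|c(r)-a(r)|\le\eps a(r),\qquad |k(\tau)|\le\eps\,\frac{a(\sqrt\tau)}\tau,\qquad\|Qf\|_\infty\le C_{\cL}\osc f .
\end{equation}
Moreover, for $|\xi|\ge1/r_0$ and $|\alpha|\le d+10$,
\begin{equation}\label{symb}
\operatorname{Re}m(\xi)\ge\tfrac12|\xi|^2a(1/|\xi|),\qquad|\partial^\alpha m(\xi)|\le C|\xi|^{2-|\alpha|}a(1/|\xi|).
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{pure} against $\mu$. We obtain \eqref{dec} with
\[
c(r)=\int\frac{r^{2-s}}{\Gamma(2-\frac s2)}d\mu(s),\qquad k(\tau)=1_{\tau<r_0^2}\int\frac{\tau^{-s/2}}{\Gamma(1-\frac s2)}d\mu(s),
\]
where $Q$ is the sum of $P$ and the contribution of $\tau\ge r_0^2$. By \eqref{far}, $Q$ is convolution with a finite measure of mass zero, which gives the last bound in \eqref{decb}.

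For $2\le s\le\gamma$ we have $|\Gamma(2-\frac s2)^{-1}-1|\le\eps/2$ and $|\Gamma(1-\frac s2)|^{-1}\le\eps/2$. Since $\gamma$ is in the support of $\mu$, we also have $\int_{(0,\gamma')}r^{2-s}d|\mu|=o(a(r))$ as $r\to0$. The other bounds follow once $r_0$ is small.
\end{proof}

Let $r\le r_0$. If $\theta$ solves \eqref{e1}, then for any $(t_*,x_*)$ and any constant $\theta_*$, the function
\begin{equation}\label{resc}
v(t,x)=\frac{\theta(t_*+T_rt,\,x_*+rx)-\theta_*}{a(r)}
\end{equation}
solves
\begin{equation}\label{ev}
\partial_tv+\tfrac12|\nabla v|^2+\cL_rv=0,
\end{equation}
where $\cL_r$ has symbol $T_r\,m(\xi/r)$. By \eqref{ratio} and Lemma \ref{lemdec},
\begin{gather}
\cL_r=-c_r\Delta-\int_0^\infty\big(e^{\tau\Delta}-1_{\tau<1}\big)\Delta\,k_r(\tau)\,d\tau+Q_r,\label{decr}\\
|c_r-1|\le\eps,\qquad|k_r(\tau)|\le\eps\max(\tau^{-5/4},\tau^{-1}),\qquad\int_1^\infty|k_r|\,d\tau\le4,\label{decrb}\\
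\|Q_rv\|_\infty\le C_{\cL}\,\frac{r^2}{a(r)^2}\osc\theta .\label{Qr}
\end{gather}
For dyadic $N\ge1$ put $\lambda_N=N^2a_r(1/N)$, so that $\lambda_N\ge N^{2+\eps/2}$. For $N\ge2$ let $E_N(t)$ be the kernel of $e^{-t\cL_r}\Pi_N$. Integration by parts and \eqref{symb} give
\begin{equation}\label{ker}
|\nabla^jE_N(t,x)|\le C(d,j)\,e^{-t\lambda_N/C}N^{d+j}(1+N|x|)^{-d-10}.
\end{equation}

\begin{lem}[Local theory]\label{lemloc}
For $\theta_0\in W^{1,\infty}$, problem \eqref{e1} has a unique solution in $L^\infty_{\rm loc}([0,T^*);W^{1,\infty})$ on a maximal interval. All its derivatives are bounded on compact subintervals of $(0,T^*)$. If $T^*<\infty$, then $\|\theta(t)\|_{W^{1,\infty}}$ is unbounded.

There is also $c_0=c_0(d,\cL)>0$ with the following property. If $r\le r_0$ and $\|\theta_0\|_\infty\le c_0a(r)$, then $T^*>T_r$ and $\|\theta(t)\|_\infty\le a(r)/2$ on $[0,T_r]$. On $[T_r/2,T_r]$ we have $r^j\|\nabla^j\theta(t)\|_\infty\le C(d,\cL,j)\,a(r)$, and the constant is at most $1$ for $j\le3$.
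\end{lem}

\begin{proof}
Put $q=2+\eps/2$. Given $0<t\le1$, let $N\ge1$ be the least dyadic number with $t\lambda_N\ge1$. Then $t\lambda_N\le8$ and $N\le2t^{-1/q}$. By \eqref{adm} and \eqref{low}, $\|\cL_r\Pi_{\le2N}\|\le C(d,\cL)\lambda_N$. Hence
\[
e^{-t\cL_r}\Pi_{\le N}=\exp(-t\cL_r\Pi_{\le2N})\Pi_{\le N}
\]
is uniformly bounded. Summing \eqref{ker} over the higher frequencies, we get
\[
\|\nabla^je^{-t\cL_r}\|\le C(d,\cL,j)\,t^{-j/q},\qquad0<t\le1,\quad r\le r_0 .
\]
The rest is the usual fixed point argument for Duhamel's formula. It works in $L^\infty_tW^{1,\infty}$ for short times. Since $2/q<1$, it also works on $[0,1]$ for data that are small in $L^\infty$, in the norm $\sup_t(\|v\|_\infty+t^{1/q}\|\nabla v\|_\infty)$. Higher derivatives are estimated inductively by placing one derivative on the semigroup. Undoing \eqref{resc} gives the statement.
\end{proof}

\section{The rescaled equation near a minimum point}\label{sec3}

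Let $A\ge2$ be a parameter, assume $\eps\le1/A$, and put
\[
h(\tau)=1+\tau^{3/4}+\tau/A .
\]
For a function $f$ that is bounded together with its derivatives, define
\[
[f]_{x,r}=\max\Big\{\max_{1\le j\le3}r^j\sup_{B_r(x)}|\nabla^jf|,\ \ \sup_{\tau>0}\frac{\big(e^{r^2\tau\Delta}|f-f(x)|\big)(x)}{h(\tau)}\Big\}.
\]
This quantity is continuous in $(x,r)$, nondecreasing in $r$, and invariant under simultaneous dilation of $f$, $x$ and $r$. The constants in this section do not depend on $A$.

We shall use two consequences of the Cauchy--Schwarz inequality:
\begin{equation}\label{CS}
|\nabla e^{r^2\Delta}f|^2\le e^{r^2\Delta}|\nabla f|^2,\qquad|\partial_re^{r^2\Delta}f|^2\le2d\,e^{r^2\Delta}|\nabla f|^2 .
\end{equation}
For the second, write $\partial_re^{r^2\Delta}f=2r\,\nabla g_{r^2}*\nabla f$ and use $\int|x|^2g_{r^2}=2dr^2$.

\begin{lem}\label{lempt}
Let $r\le r_0$ and suppose that $v=v(x)$ satisfies $\|Q_rv\|_\infty\le1/A$.

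\emph{(i)} If $\rho\le1$ and $[v]_{x,\rho}\le\rho^{-1/2}$, then at the point $x$,
\[
|(\cL_r+\Delta)v|\le C_1A^{-1}\rho^{-4},\qquad\tfrac12|\nabla v|^2+|\cL_rv|\le C_1\rho^{-4}.
\]

\emph{(ii)} If $[v]_{y,1/2}\le\sqrt2$ and $\tau\ge\max(1,|y|^2)$, then
\[
\big(e^{\tau\Delta}|v-v(y)|\big)(0)\le C\tau,\qquad|\cL_re^{\tau\Delta}v(0)|\le C .
\]
\end{lem}

\begin{proof}
For $j=0,1,2$ and $|y|^2\le\tau$ we have
\begin{equation}\label{gauss}
|\Delta^jg_\tau(z)|\le C\tau^{-j}g_{2\tau}(z-y).
\end{equation}

(i) Let $f(z)=\rho^{1/2}(v(x+\rho z)-v(x))$, so that $[f]_{0,1}\le1$. For $\tau\ge1$, \eqref{gauss} gives
\[
|\Delta e^{\tau\Delta}f(0)|\le Ch(2\tau)/\tau\le C(\tau^{-1/4}+A^{-1}).
\]
We also have $|(e^{\tau\Delta}-1)\Delta f(0)|\le C\sqrt\tau$ for all $\tau>0$. To see this for $\tau\le1$, split $f$ with a cutoff that equals $1$ on $B_{1/2}$ and is supported in $B_1$. The inner part has a Lipschitz Laplacian. For the outer part use $|\Delta g_\tau(z)|\le C\sqrt\tau\,g_2(z)$ on $|z|\ge\frac12$.

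Returning to $v$, we have at $x$ that $|\nabla v|^2\le\rho^{-3}$, $|\Delta v|\le C\rho^{-5/2}$, and
\[
|(e^{\tau\Delta}-1)\Delta v|\le C\rho^{-7/2}\sqrt\tau,\qquad|\Delta e^{\tau\Delta}v|\le C\rho^{-5/2}(\tau^{-1/4}+A^{-1})\quad(\tau\ge1).
\]
Insert these bounds in \eqref{decr}, and use \eqref{decrb} with $\eps\le1/A$.

(ii) By \eqref{gauss} and the hypothesis, the first inequality holds, and $|\Delta^je^{\tau'\Delta}v(0)|\le C(\tau')^{1-j}$ for $j=1,2$ and all $\tau'\ge\tau$. Now apply \eqref{decr} to $e^{\tau\Delta}v$.
\end{proof}

Set $K_1=2(d+64dC_1+2)$. The next lemma says that a solution which is regular wherever it is low must be flat at the origin.

\begin{lem}[Flatness]\label{lemkey}
For every $K_2\ge K_1$ there is $A=A(d,K_2)\ge2$ such that the following holds. Let $\cL$ be admissible of order $2+\eps$ with $\eps\le1/A$, and let $r\le r_0$. Let $v$ solve \eqref{ev} on $[-4dA,0]\times\R^d$ and be bounded with all its derivatives. Assume that $v(0,0)=0$, that $\|Q_rv\|_\infty\le1/A$, and that at every point, with $z=v(t,x)+1$,
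\begin{equation}\label{H}
\begin{aligned}
&[v(t)]_{x,\rho}\le\rho^{-1/2}&&\text{for }\rho=e^{-z/K_1},&&\text{if }z\ge0,\\
&[v(t)]_{x,\rho}\le1&&\text{for }\rho=e^{-z/K_2},&&\text{if }z\le0.
\end{aligned}
\end{equation}
Then $[v(0)]_{0,1}<1$.
\end{lem}

\begin{proof}
We first record two consequences of \eqref{H}. On the set $\{v\le-1\}$ we have $[v]_{x,1}\le1$, so $|\nabla v|\le1$ and $|\partial_tv|\le C_1$ there, by Lemma \ref{lempt}. Thus $\min(v,-1)$ is Lipschitz, and
\begin{equation}\label{lowv}
v(t,x)\ge-C(1+|x|+|t|).
\end{equation}
Also,
\begin{equation}\label{half}
v(t,x)+1\le K_1/2\quad\Longrightarrow\quad[v(t)]_{x,1/2}\le\sqrt2 .
\end{equation}

\emph{Step 1: low points in the past.} Let $1\le T\le4dA$. For $-T\le t\le0$ put
\[
b(t)=\min_x\Big(v(t,x)+\frac{|x|^2}{2(T-t)}\Big),
\]
and let $y(t)$ be a minimum point. The function $b$ is Lipschitz and $b(0)\le0$. At $y(t)$ we have $v\le b$, $\nabla v=-y/(T-t)$ and $\Delta v\ge-d/T$. As long as $b+1\le K_1/2$, \eqref{half} and Lemma \ref{lempt}(i) give, for almost every $t$,
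\[
b'=\partial_tv+\frac{|y|^2}{2(T-t)^2}=\Delta v-(\cL_r+\Delta)v\ge-\frac dT-\frac{16C_1}A .
\]
By continuity, $b\le d+64dC_1=K_1/2-2$ on all of $[-T,0]$. Combining this with \eqref{lowv}, we get $|y|^2/(4T)\le C(T+|y|)$. Therefore, for some $C'=C'(d)\ge1$,
\begin{equation}\label{lowpt}
|y(t)|\le C'T,\qquad v(t,y(t))\le K_1,\qquad[v(t)]_{y(t),1/2}\le\sqrt2 .
\end{equation}

\emph{Step 2: large scales.} Given $\tau\ge1$, take $T=4d\min(A,\tau^{1/4})$. Assume that $\tau$ is so large, depending only on $d$, that $C'T\le\sqrt\tau$. Let $\rho(t)$ be the affine function with $\rho(-T)=C'T$ and $\rho(0)=\sqrt\tau$. Put
\[
Y(t)=\big(e^{\rho(t)^2\Delta}v(t)\big)(0),\qquad D(t)=\big(e^{\rho(t)^2\Delta}|\nabla v(t)|^2\big)(0).
\]
By \eqref{lowpt}, Lemma \ref{lempt}(ii) and \eqref{CS}, we have $Y(-T)\le CT^2$ and
\[
Y'\le-\tfrac12D+|\rho'|\sqrt{2dD}+C\le d|\rho'|^2+C .
\]
Hence $Y(0)\le CT^2+d\tau/T\le C\sqrt\tau+\frac14h(\tau)$. By \eqref{lowv}, the negative part of $v(0)$ contributes at most $C\sqrt\tau$ to the Gaussian average. So there is $\tau_*=\tau_*(d)$ such that
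\begin{equation}\label{big}
\big(e^{\tau\Delta}|v(0)|\big)(0)\le\tfrac14h(\tau)+C\sqrt\tau\le\tfrac12h(\tau),\qquad\tau\ge\tau_* .
\end{equation}

\emph{Step 3: a Liouville argument.} Suppose that the lemma fails. Then there are $A_n\to\infty$, operators, and solutions $v_n$ satisfying the hypotheses with $[v_n(0)]_{0,1}\ge1$. The Hopf--Cole transform $w_n=e^{-v_n/2}$ satisfies
\[
\partial_tw_n-\Delta w_n=\tfrac12w_n\,(\cL_r+\Delta)v_n .
\]
By \eqref{H}, Lemma \ref{lempt}(i) and $K_1\ge8$, the right side is at most $CA_n^{-1}(1+w_n)$ in absolute value. By \eqref{lowv}, $w_n\le e^{C(1+|x|+|t|)}$. Interior estimates for the heat equation show that a subsequence converges locally uniformly on $(-\infty,0]\times\R^d$. The limit $w$ is a nonnegative solution of the heat equation with the same growth bound, and $w(0,0)=1$.

Uniqueness in this growth class gives $w(t)=e^{T\Delta}w(t-T)$ for all $T>0$. It follows that $w>0$. It also follows, by H\"older's inequality, that $\log w(t,x)+|x|^2/(4T)$ is convex in $x$. Letting $T\to\infty$, we find that $\log w(t,\cdot)$ is convex.

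On the other hand, \eqref{H} gives $|\nabla v_n|\le e^{(v_n+1)/K_2}$ on $\{v_n\le-1\}$. So $\max(1,e^{-(v_n+1)/K_2})$ is Lipschitz in $x$, uniformly in $n$. Thus $\log w(t,\cdot)$ has an upper bound of logarithmic growth. A convex function with such a bound is constant. Hence $w\equiv1$, and $v_n\to0$ locally uniformly.

\emph{Step 4: small scales.} For large $n$ we have $|v_n|\le1$ on $[-1,0]\times B_3$. By \eqref{half}, the derivatives $\nabla^jv_n$ with $1\le j\le3$ are uniformly bounded there. Apply $e^{\tau\Delta}$ to \eqref{ev}, integrate in time, and use Lemma \ref{lempt}(ii) with $y=0$. For $\tau\ge1$ this gives
\[
\sup_{-1\le t\le0}\big(e^{\tau\Delta}|v_n(t)|\big)(0)+\int_{-1}^0\big(e^{\tau\Delta}|\nabla v_n(t)|^2\big)(0)\,dt\le C\tau .
\]
Summing over dyadic annuli, we obtain
\begin{equation}\label{wt}
\sup_{-1\le t\le0}\int\frac{|v_n|}{\langle x\rangle^{d+3}}dx+\int_{-1}^0\!\int\frac{|\nabla v_n|^2}{\langle x\rangle^{d+3}}dx\,dt\le C .
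\end{equation}
In particular $\int|v_n(0,x)|\langle x\rangle^{-d-4}dx\to0$. Together with the local convergence, this yields
\begin{equation}\label{conv}
\sup_{\tau\le\tau_*}\big(e^{\tau\Delta}|v_n(0)|\big)(0)\to0,\qquad\sup_{B_1}|\nabla^j\Pi_{\le N}v_n(0)|\to0
\end{equation}
for all fixed $j$ and $N$.

For $N\ge2$, Duhamel's formula reads
\[
\Pi_Nv_n(0)=E_N(1)*v_n(-1)-\frac12\int_0^1E_N(t)*|\nabla v_n(-t)|^2\,dt .
\]
Let $\chi$ be a cutoff equal to $1$ on $B_2$ and supported in $B_3$, and let $j\le3$. The function $\chi|\nabla v_n|^2$ is bounded in $C^2$, and the moments of $E_N$ vanish. By \eqref{ker}, its contribution to $\nabla^j\Pi_Nv_n(0)$ is at most
\[
CN^{j-2}\int_0^1e^{-tN^2/C}dt\le CN^{j-4}.
\]
By \eqref{ker} and \eqref{wt}, the terms with $v_n(-1)$ and $(1-\chi)|\nabla v_n|^2$ contribute at most $CN^{j-10}$ on $B_1$. Thus $|\nabla^j\Pi_Nv_n(0)|\le C/N$ on $B_1$.

With \eqref{conv}, this shows that $\nabla^jv_n(0)\to0$ uniformly on $B_1$ for $j\le3$. Now \eqref{big} and \eqref{conv} give $\limsup_n[v_n(0)]_{0,1}\le\frac12$, a contradiction.
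\end{proof}

\section{Proof of the main theorems}\label{sec4}

Let $\kappa\in(0,1]$ be a constant, to be fixed below. For $W>0$ define $\ell(W)$ by $a(\ell(W))=\eps W$. For $0<t<T^*$, let $\cN(t)$ be the infimum of all $W>0$ such that
\begin{equation}\label{size}
\kappa\osc\theta(t)\le W,\qquad\sup_x\,[\theta(t)]_{x,\ell(W)}\le\eps W .
\end{equation}
Then \eqref{size} holds for every positive $W\ge\cN(t)$, and it implies $\|\nabla\theta(t)\|_\infty\le\eps W/\ell(W)$. By Lemma \ref{lemloc}, $\cN$ is locally bounded on $(0,T^*)$.

In the next three statements we assume that $[t_0,t_1]\subset(0,T^*)$ and
\begin{equation}\label{S}
\cN(t)\le W\ \text{ on }[t_0,t_1],\qquad W\ge W_0,\qquad t_1-t_0\le t_{\cL}.
\end{equation}
Here $W_0$ is large and $t_{\cL}$ is small. They may depend on $d$, $\cL$, $\kappa$, $A$ and $K_2$, but not on the solution. In statements about periodic solutions, $W_0$ may also depend on $L$. We write $\ell=\ell(W)$.

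\begin{lem}[Upper bound]\label{lemup}
There is $C_2=C_2(d)$, independent of $\eps$, $\kappa$ and $A$, such that \eqref{S} implies
\[
\sup\theta(t_1)\le\sup\theta(t_0)+C_2\kappa^{-1/2}W .
\]
If $\theta$ is periodic and $t_1-t_0\ge\frac12W^{-1/2}$, the same holds with $\inf\theta(t_0)$ in place of $\sup\theta(t_0)$.
\end{lem}

\begin{proof}
We may assume $\ell\le r_0$. Put $\omega=W/\kappa$, and for $\ell\le r\le r_0$ let
\[
\Theta(t,x,r)=e^{r^2\Delta}\theta(t,x),\qquad D=e^{r^2\Delta}|\nabla\theta|^2 .
\]
Then $\partial_t\Theta=-\frac12D-\cL\Theta$. Since $\osc\theta\le\omega$,
\[
\big|(e^{\tau\Delta}-1_{\tau<r^2})\Delta\Theta\big|\le C\omega\min(\tau r^{-4},\tau^{-1}).
\]
Also $\Delta\Theta=\partial_r\Theta/(2r)$. Therefore \eqref{ratio}, \eqref{dec}, \eqref{decb} and \eqref{CS} give
\[
|\cL\Theta|\le\frac{a(r)}r\sqrt{2dD}+C\eps\omega\frac{a(r)}{r^2}+C_{\cL}\omega .
\]
Along any Lipschitz path $(x(t),r(t))$, \eqref{CS} and Young's inequality now yield
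\begin{equation}\label{path}
\frac{d}{dt}\Theta\le C\big(|\dot x|^2+\dot r^2+V(r)^2\big),\qquad V(r)^2:=\frac{a(r)^2+\eps\omega a(r)}{r^2}+C_{\cL}\omega .
\end{equation}

We use two kinds of segments. On the first kind, $x$ is fixed and $r$ moves monotonically in $[\ell,r_0]$ with speed $V(r)$. Such a segment lasts at most $(C_{\cL}\omega)^{-1/2}\le\frac18W^{-1/2}$. By \eqref{ratio}, $a(r)\le\eps W(\ell/r)^{\eps/2}$. So for large $W$ the increase of $\Theta$ is at most
\[
C\int_\ell^{r_0}V\,dr\le C\big(2W+4\kappa^{-1/2}W+(C_{\cL}\omega)^{1/2}\big)\le C\kappa^{-1/2}W .
\]
The factor $\eps$ in \eqref{decb} is what keeps this bound independent of $\eps$.

On the second kind of segment, $r=r_0$. Since $V(r_0)^2\le C(d,\cL,\kappa)W$, the increase of $\Theta$ is at most $W+C\int|\dot x|^2dt$, provided $t_{\cL}$ is small. Finally, \eqref{size} gives $|\Theta(t,x,\ell)-\theta(t,x)|\le h(1)\eps W\le3W$.

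For the first claim, start from $(t_1,x,\ell)$ and go backward in time with $x$ fixed. Increase $r$ with speed $V$, and stay at $r_0$ if this value is reached. At time $t_0$ we have $\Theta\le\sup\theta(t_0)$, and the claim follows.

For the second claim, start at time $t_0$ from a minimum point of $\theta(t_0)$ with $r=\ell$. Increase $r$ to $r_0$, move at constant velocity to the nearest periodic copy of $x$, and decrease $r$ so as to reach $\ell$ at time $t_1$. The middle segment lasts at least $\frac14W^{-1/2}$. Hence $\int|\dot x|^2dt\le CL^2W^{1/2}\le W$ for large $W$.
\end{proof}

We can now fix the constants, all of which depend only on $d$. Choose $\kappa$ so small that
\begin{equation}\label{const}
\kappa E\le\tfrac12,\qquad\text{where}\quad E=2K_1+2+C_2\kappa^{-1/2}.
\end{equation}
Let $K_2=2E$, take $A=A(d,K_2)$ from Lemma \ref{lemkey}, and set
\[
\gamma_d=2+1/A .
\]
From now on $2<\gamma<\gamma_d$. Put $C_3=C_1+2$ and $\sigma=\eps/(32dAK_2)$. Define $r_\sharp=r_\sharp(W)$ and $t_\sharp=t_\sharp(W)$ by
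\begin{equation}\label{sharp}
a(r_\sharp)=\frac{\sigma\eps W}{14C_3},\qquad t_\sharp=\frac{T_{r_\sharp}}\sigma .
\end{equation}
Note that $t_\sharp=o(1/W)$ as $W\to\infty$. Let $\underline\theta$ be the infimum of $\theta$ over the initial layer $[t_0,t_0+t_\sharp]\times\R^d$.

\begin{lem}[Minimum principle]\label{lemmin}
Assume \eqref{S} and $t_1-t_0\ge2t_\sharp$. Then for every $x$ there is $R>0$ such that
\[
[\theta(t_1)]_{x,R}\le a(R),\qquad\theta(t_1,x)-K_2\frac{a(R)}\eps\ge\underline\theta-(2K_1+1)W .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the functional.} Let $B=AC_{\cL}/\kappa$, and define $r_1$ by $a(r_1)^2/r_1^2=BW$. As $W\to\infty$ we have $r_1\to0$ and $a(r_1)=o(W)$. So we may assume $\ell\le r_\sharp\le r_1\le r_0$. By \eqref{Qr}, every rescaling \eqref{resc} with $r\le r_1$ satisfies $\|Q_rv\|_\infty\le1/A$.

Define the nondecreasing function $\bar r(t)\in[r_\sharp,r_1]$ by
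\[
T_{\bar r(t)}=\min\big\{\sigma\max(t-t_0,t_\sharp),\ T_{r_1}\big\},
\]
and put
\[
R(t,x)=\max\big\{r\le\bar r(t):[\theta(t)]_{x,r}\le a(r)\big\}.
\]
Since $a$ is strictly decreasing, $R$ is continuous. By \eqref{size}, $R\ge\ell$. Wherever $R<\bar r$ we have $[\theta(t)]_{x,R}=a(R)$.

Let $K(t)$ equal $2K_1$ up to time $t_0+t_\sharp$, equal $K_2$ after time $t_0+2t_\sharp$, and be affine in between. Set
\[
F(t,x)=\theta(t,x)-K(t)\frac{a(R(t,x))}\eps+Z(t),\qquad Z(t)=C_3\int_{t_0}^t\frac{a(\bar r)}{T_{\bar r}}\,dt' .
\]
If $t-t_0=\zeta t_\sharp$ with $\zeta\ge1$ and $\bar r(t)<r_1$, then $T_{\bar r}=\zeta T_{r_\sharp}$. By \eqref{ratio}, this gives $\bar r\ge\zeta^{1/3}r_\sharp$ and $a(\bar r)\le\zeta^{-\eps/6}a(r_\sharp)$. Consequently, for $t_{\cL}\le1/(2C_3B)$,
\[
Z(t_1)\le C_3\frac{a(r_\sharp)}\sigma\Big(1+\frac6\eps\Big)+C_3BW(t_1-t_0)\le W .
\]
On the initial layer $F\ge\underline\theta-2K_1W$. It is therefore enough to prove this inequality on all of $[t_0,t_1]\times\R^d$.

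Suppose that it fails. For small $\delta>0$, let $(t_*,x_*)$ minimize $F+\delta|x|$. As $\delta\to0$, the value $F(t_*,x_*)$ tends to $\inf F$. So we can fix $\delta$ such that
\begin{equation}\label{near}
t_*>t_0+t_\sharp,\qquad F(t_*,x_*)\le\inf F+\tfrac12a(r_1).
\end{equation}
Put $r=R(t_*,x_*)$, and define $v$ by \eqref{resc} with $\theta_*=\theta(t_*,x_*)$.

\emph{Step 2: the case $r=\bar r(t_*)$.} For $t\le t_*$ we have $R(t,x_*)\le r$. Hence
\[
F(t,x_*)\le\theta(t,x_*)-K(t)a(r)/\eps+Z(t),
\]
with equality at $t_*$. Since $[v(0)]_{0,1}\le1$, Lemma \ref{lempt}(i) gives $|\partial_t\theta(t_*,x_*)|\le C_1a(r)/T_r$.

The left derivative $K'(t_*)$ vanishes unless $t_*\le t_0+2t_\sharp$. In that case $T_r\le2\sigma t_\sharp$, and so $K'/\eps\le K_2/(\eps t_\sharp)\le1/T_r$. Thus the right side of the last display has left derivative at least $(C_3-C_1-1)a(r)/T_r>0$ at $t_*$. This contradicts the minimality of $(t_*,x_*)$.

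\emph{Step 3: the case $r<\bar r(t_*)$.} Now $[v(0)]_{0,1}=1$. The rescaled interval $[-4dA,0]$ corresponds to an interval $I$ that ends at $t_*$ and has length
\[
4dA\,T_r\le\frac\eps{8K_2}(t_*-t_0).
\]
In particular $I\subset[t_0,t_1]$. If $t_*-t_0\ge4t_\sharp$, then $K$ is constant on $I$. Otherwise $K$ varies by at most $\eps/2$ on $I$.

Take $(t,x)\in I\times\R^d$. Let $z-1$ be the value of $v$ at the corresponding point, and let $\rho=R(t,x)/r$. By \eqref{near} and the monotonicity of $Z$,
\[
\theta(t,x)-\theta_*\ge K(t)\frac{a(r\rho)-a(r)}\eps-\big(K(t_*)-K(t)\big)\frac{a(r)}\eps-\frac{a(r)}2 .
\]
Dividing by $a(r)$ gives $z\ge K(t)(a_r(\rho)-1)/\eps$. Since $2K_1\le K\le K_2$, \eqref{ratio} yields
\[
z\ge K_1\log(1/\rho)\quad\text{if }\rho\le1,\qquad z\ge-K_2\log\rho\quad\text{if }\rho\ge1 .
\]
Hence $\rho\ge e^{-z/K_1}$ when $z\ge0$, and $\rho\ge e^{-z/K_2}$ when $z\le0$.

By the definition of $R$, the seminorm of $v$ at this point and at scale $\rho$ is at most $a_r(\rho)$. The seminorm is nondecreasing in the scale, and $a_r(\rho)\le\max(1,\rho^{-1/2})$. So \eqref{H} holds. Lemma \ref{lemkey} now gives $[v(0)]_{0,1}<1$, a contradiction.
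\end{proof}

\begin{cor}\label{corhalf}
Assume \eqref{S}, $t_1-t_0\ge2t_\sharp$, and one of the following:
\begin{itemize}
\item[(a)] $\sup\theta(t_0)\le\underline\theta+W$;
\item[(b)] $\theta$ is periodic and $t_1-t_0\ge W^{-1/2}$.
\end{itemize}
Then $\cN(t_1)\le W/2$ and $\|\theta(t_1)-\underline\theta\|_\infty\le EW$.
\end{cor}

\begin{proof}
In both cases Lemma \ref{lemup} gives
\[
\sup\theta(t_1)\le\underline\theta+(1+C_2\kappa^{-1/2})W .
\]
In case (b) we apply the lemma from a time at which $\underline\theta$ is attained. This is allowed because $t_\sharp\le\frac12W^{-1/2}$ for large $W$.

Combining this with Lemma \ref{lemmin}, we obtain $\|\theta(t_1)-\underline\theta\|_\infty\le EW$ and $\osc\theta(t_1)\le EW$. We also obtain $K_2a(R)/\eps\le EW$ at every $x$. Since $K_2=2E$, this means $R\ge\ell(W/2)$. Together with \eqref{const}, it follows that \eqref{size} holds at time $t_1$ with $W/2$ in place of $W$.
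\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In this proof constants may depend on $\cL$. Let $M=1+\|\theta_0\|_\infty$, and define $r$ by $a(r)=C'M$. Take $C'$ so large that $r\le r_0$, $T_r\le t_{\cL}$ and $c_0C'\ge1$. Put $t_0=T_r/2$. By Lemma \ref{lemloc},
\[
\|\theta\|_\infty\le a(r)/2\ \text{ on }[0,T_r],\qquad\cN\le a(r)/\eps\ \text{ on }[t_0,T_r].
\]
By \eqref{ratio} and \eqref{sharp}, there is $C''$ such that every $W\ge C''M$ satisfies
\[
W\ge W_0,\qquad W\ge2a(r)/\eps,\qquad2t_\sharp(W)\le T_r/2 .
\]
For such $W$, condition (a) of Corollary \ref{corhalf} holds.

Let $t_0<t'<\min(T^*,t_0+t_{\cL})$, and let $W=\sup_{[t_0,t']}\cN$. Suppose that $W>C''M$, and choose $t_1\in[t_0,t']$ with $\cN(t_1)>W/2$. Then $t_1>T_r\ge t_0+2t_\sharp$, and Corollary \ref{corhalf} gives a contradiction. Hence $\cN\le C''M$ on $[t_0,t']$.

This bounds $\|\nabla\theta\|_\infty$. A second application of the corollary, with $W=C''M$, bounds $\|\theta\|_\infty$. By Lemma \ref{lemloc} we conclude that $T^*>t_{\cL}$ and
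\begin{equation}\label{step}
\|\theta(t)\|_\infty\le C(1+\|\theta_0\|_\infty),\qquad0\le t\le t_{\cL}.
\end{equation}
Since $t_{\cL}$ does not depend on the data, iteration gives $T^*=\infty$ and \eqref{max1}.

If $\cL=\nb^\gamma$, then $\zeta^{\eps}\theta(\zeta^\gamma t,\zeta x)$ is a solution for every $\zeta>0$. Applying \eqref{step} to it, we get
\[
\|\theta(t)\|_\infty\le C(\zeta^{-\eps}+\|\theta_0\|_\infty),\qquad t\le\zeta^\gamma t_{\cL}.
\]
Letting $\zeta\to\infty$ proves \eqref{max2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The solution is periodic by uniqueness. We may assume $W_0^{-1/2}\le t_{\cL}$. Fix $t'>0$ and put
\[
X=\sup_{t'\le t\le t'+1/4}(t-t')^2\cN(t).
\]
We claim that $X\le\max(100,W_0)$. If not, choose $t_1$ in this interval with $(t_1-t')^2\cN(t_1)\ge\frac9{10}X$, and let $W=\frac32\cN(t_1)$. Then $W\ge W_0$ and $W^{-1/2}\le(t_1-t')/10$. On $[t_1-W^{-1/2},t_1]$ we therefore have
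\[
\cN(t)\le\Big(\frac{10}9\Big)^3\cN(t_1)\le W .
\]
Corollary \ref{corhalf}(b) gives $\cN(t_1)\le\frac34\cN(t_1)$, which is impossible. This proves the claim.

Thus $\cN(t)\le16\max(100,W_0)$ for all $t>\frac14$, and in particular $\osc\theta(t)$ is bounded independently of $\theta_0$. To bound the derivatives at a time $t\ge1$, subtract a constant from $\theta(t-T_r)$ and apply Lemma \ref{lemloc} with a fixed small $r$.
\end{proof}

\end{document}
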